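\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\G{{\rm G}}
\def\K{{\rm K}}
\def\U{{\rm U}}
\def\Hc{{\rm H}}
\def\Id{{\rm Id}}
\def\tr{{\rm tr}}
\def\Re{{\rm Re}}
\def\sgn{{\rm sgn}}
\def\jj{\mathsf{j}}
\def\LL{\mathsf{L}}
\def\ZZ{\mathcal{Z}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\II{\mathcal{I}}
\allowdisplaybreaks

\title[Archimedean doubling integrals for the unitary groups]{Archimedean doubling integrals for all representations of the unitary groups via a Cauchy integral on the compact Cartan subgroup}
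\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The archimedean integrals of the doubling method for $\U(p,q)$ have been computed for holomorphic discrete series and in a few other cases. We compute them, at a lowest $\K$-type, for every irreducible representation and every twisting character. We deduce a product formula for the archimedean factor of the Rallis inner product formula, for every discrete series representation and every dual pair $(\U(p,q),\U(r,t))$ with $p+q=r+t$ in which it occurs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\G=\U(p,q)$, $n=p+q$, let $\K=\U(p)\times\U(q)$, and let $\chi(z)=(z/|z|)^{e}$, $e\in\mathbb{Z}$, be a character of $\mathbb{C}^{\times}$. The doubling method of I. Piatetski-Shapiro and S. Rallis (see \cite{PSR}) writes the standard $L$-function of a cuspidal representation of a unitary group as a product of local integrals. At a real place, the local integral is
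\begin{equation}\label{IntroZeta}
\int_{\G}f_{s}(g)\,\langle\Pi(g^{-1})v,v^{\vee}\rangle\,dg .
\end{equation}
Here $\Pi$ is an irreducible admissible representation of $\G$, and $f_{s}$ is the restriction to $\G$ of a section of the degenerate principal series of $\U(n,n)$ attached to $\chi$ (see Section \ref{SectionDoubling}). E. Lapid and S. Rallis determined the functional equation of these integrals (see \cite{LR}), and S. Yamana proved that the $L$-factor of $\Pi$ is their greatest common divisor (see \cite{YAM}). These results do not give the value of any particular integral, which is what a formula for a special value of an $L$-function requires.

One case is especially useful. Let $\omega$ be the Weil representation of the dual pair $(\U(p,q),\U(r,t))$, with $r+t\geq n$. Its matrix coefficients are values of sections at $s=\frac{1}{2}(r+t-n)$. Let $\Pi$ be a discrete series representation of formal degree $d_{\Pi}$, let $v$ be a unit highest weight vector in its lowest $\K$-type, and let $\phi$ be the corresponding unit joint harmonic vector of $\omega$. Then
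\begin{equation}\label{IntroTheta}
\int_{\G}\langle\omega(g)\phi,\phi\rangle\,\overline{\langle\Pi(g)v,v\rangle}\,dg=\frac{\|\mathscr{P}_{\Pi}\phi\|^{2}}{d_{\Pi}},
\end{equation}
where $\mathscr{P}_{\Pi}$ is the projection onto the $\Pi$-isotypic component of $\omega$. This is the archimedean factor of the Rallis inner product formula, and its arithmetic role was studied by M. Harris, J.-S. Li and B. Sun in \cite{HLS}. We are led to the following problem.

\begin{prob}\label{Problem}
\begin{enumerate}
\item For every $\Pi$ and every $\chi$, find an explicit section and explicit vectors for which \eqref{IntroZeta} can be evaluated and gives the $L$-factor of $\Pi$.
\item Compute \eqref{IntroTheta} for every discrete series representation when $r+t=n$.
\end{enumerate}
\end{prob}

The first part is classical for spherical representations, where it amounts to the spherical transform of the Berezin kernel (see \cite{UU}). For holomorphic discrete series, the integrals were computed by G. Shimura for scalar weights (see \cite{SHI}), by P. Garrett when the lowest $\K$-type is one-dimensional on one factor of $\K$ (see \cite{GAR}), and by E. Eischen and Z. Liu for all weights, at the critical points (see \cite{EL}, and \cite{ZLIU} for symplectic groups). The second part was solved for $\U(2,1)$ by D. Liu (see \cite{DLIU}) and for the holomorphic discrete series of $\U(n,1)$ by B. Lin and D. Liu (see \cite{LL}). In general, the non-vanishing of the integrals attached to $\omega$ is understood (see \cite{LI} and \cite{ICH}), but we know of no closed formula for non-holomorphic discrete series of arbitrary signature.

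In this paper, we solve both parts of Problem \ref{Problem}. Let $\tau$ be the highest weight of a lowest $\K$-type of $\Pi$, and let $\sigma$ be the decreasing rearrangement of $(\tau_{1},\ldots,\tau_{p},e-\tau_{p+1},\ldots,e-\tau_{n})$. We attach to $\tau$ a section which is a product of minors (see Notation \ref{NotationSection}). Suppose that the Langlands parameter of $\Pi$ restricts to $\mathbb{C}^{\times}$ as the sum of the characters $(z/|z|)^{2\Lambda_{i}}|z|^{2\nu_{i}}$. We prove in Theorems \ref{TheoremDS} and \ref{TheoremGeneral} that the integral \eqref{IntroZeta} is equal to
\begin{equation}\label{IntroMain}
\frac{\pi^{pq}}{\dim\tau}\ \prod_{i=1}^{n}\frac{\Gamma\left(s+\frac{1}{2}+|\Lambda_{i}-\frac{e}{2}|+\nu_{i}\right)}{\Gamma\left(s+\frac{1}{2}+|\sigma_{i}+\frac{n+1}{2}-i-\frac{e}{2}|\right)} .
\end{equation}
Up to an exponential, the numerator is $L(s+\frac{1}{2},\Pi\times\chi^{-1})$, and the denominator depends only on the section. So \eqref{IntroMain} has the same shape as the formula at an unramified place.

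In Theorem \ref{TheoremWeil}, we deduce a formula for \eqref{IntroTheta}. When $r+t=n$, it reads as follows. Let $\lambda\in(\mathbb{Z}+\frac{1}{2})^{n}$ be the Harish-Chandra parameter of $\Pi$, in the usual normalization of the theta correspondence. Say that $i$ and $j$ are \emph{linked} if $\lambda_{i}\lambda_{j}>0$ and exactly one of $i,j$ is at most $p$. Let $k_{i}$ be the number of $j$ linked to $i$ with $|\lambda_{j}|<|\lambda_{i}|$, and put $\hat{\lambda}_{i}=\lambda_{i}+\sgn(\lambda_{i})k_{i}$. Then
\begin{equation*}
\|\mathscr{P}_{\Pi}\phi\|^{2}=\frac{\prod_{i<j}|\lambda_{i}-\lambda_{j}|}{\prod_{i<j\text{ not linked}}|\hat{\lambda}_{i}-\hat{\lambda}_{j}|\ \prod_{i}\left(|\lambda_{i}|+\frac{1}{2}\right)_{k_{i}}},
\end{equation*}
where $(x)_{k}=x(x+1)\cdots(x+k-1)$. The theorem also covers $r+t>n$ under a positivity condition, which holds throughout the range considered by Li in \cite{LI}. We do not treat the other classical groups.

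Our proof of the functional equation for discrete series adapts a computation from the work of A. Merino on a conjecture of T. Przebinda (see \cite{MER}). There, the transfer of a discrete series character is identified in two steps. The character is first integrated over the compact Cartan subgroup against the character of the Weil representation, a kernel built from $\det(1-g)^{-1}$, and the integral splits into one-variable Cauchy integrals. A bound and a uniqueness theorem then show that this computation determines the answer.

We apply the first of these steps to a complex power of $\det(1-g)$. This step (Proposition \ref{PropositionCauchy}) is the same for $\G$ and for the compact group $\U(n)$, because they share their compact Cartan subgroup. Comparing the two groups gives a functional equation with no unknown function of $s$. In Proposition \ref{PropositionUniqueness}, Liouville's theorem then shows that the integral is an explicit quotient of Gamma functions times a polynomial. An identity for lowest $\K$-types (Lemma \ref{LemmaKTypes}) shows that this polynomial is constant.

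Several ingredients have precedents. For $\U(n)$, the determinant of Proposition \ref{PropositionCauchy} appears in the work of Y. Neretin (see \cite{NER}). The functional equation is a case of \cite{LR}; we prove it directly for discrete series and quote \cite{LR} only in Section \ref{SectionGeneral}. Polynomial quotients of zeta integrals by $L$-factors are familiar from \cite{JAC}. The use of a compact dual pair and a formal degree in Section \ref{SectionWeil} follows an idea of \cite{ZLIU} and \cite{EL}.

\section{Doubling integrals and the Cauchy kernel}\label{SectionDoubling}

\begin{nota}
We realize $\G$ as the group of matrices $g$ such that $g^{*}\Id_{p,q}g=\Id_{p,q}$. Either $p$ or $q$ may be zero. Let $\vartheta_{1},\ldots,\vartheta_{n}\in\{\pm1\}$ be the diagonal entries of $\Id_{p,q}$. We put $\U=\U(n)$, and we denote by $\Hc$ the diagonal torus, which is a Cartan subgroup of both $\G$ and $\U$. Compact groups have total mass one, except that the measure on $\G$ is always the one fixed below. We use the same letter for an irreducible representation of $\K$ or $\U$ and for its highest weight.

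Let $\rho=(\frac{n+1}{2}-i)_{i}$ and $\mathscr{C}=\mathbb{Z}+\frac{n-1}{2}$. For $x\in\mathbb{R}^{n}$, we put
\begin{equation*}
\dot{x}_{i}=x_{i}-\frac{e}{2},\qquad |x|_{e}=\sum_{i=1}^{n}|\dot{x}_{i}|,\qquad \LL(s,x)=\prod_{i=1}^{n}\Gamma\left(s+\tfrac{1}{2}+|\dot{x}_{i}|\right).
\end{equation*}
\end{nota}

For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\G$, the block $D$ is invertible. We put $\jj(g)=\det D$ and
\begin{equation*}
X(g)=\begin{pmatrix}1&0\\C&D\end{pmatrix},\quad Y(g)=\begin{pmatrix}A&B\\0&1\end{pmatrix},\quad u(g)=Y(g)X(g)^{-1}=\begin{pmatrix}A-BD^{-1}C&BD^{-1}\\-D^{-1}C&D^{-1}\end{pmatrix}.
\end{equation*}
The matrix $w=BD^{-1}$ identifies $\G/\K$ with the domain $w^{*}w<1$, and $|\jj(g)|^{-2}=\det(1-w^{*}w)$. In particular $|\jj|\geq1$. We fix the Haar measure
\begin{equation*}
dg=\det(1-w^{*}w)^{-n}\,dw\,dk,
\end{equation*}
where $dw$ is the Lebesgue measure on the complex $p\times q$ matrices.

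\begin{lemme}\label{LemmaTransform}
The map $u$ is a diffeomorphism of $\G$ onto an open subset of $\U$ whose complement has measure zero. There is a constant $c_{0}>0$ such that $du=c_{0}|\jj(g)|^{-2n}dg$. Moreover,
\begin{equation}\label{EquationDet}
\det(1-g^{-1}g')=(-1)^{q}\,\overline{\jj(g)}\,\jj(g')\det\left(1-u(g)^{-1}u(g')\right),\qquad(g,g'\in\G).
\end{equation}
\end{lemme}

\begin{proof}
For any two matrices with invertible lower right blocks, we have $X(g)^{*}X(g')-Y(g)^{*}Y(g')=\Id_{p,q}-g^{*}\Id_{p,q}g'$, that is,
\begin{equation*}
1-u(g)^{*}u(g')=(X(g)^{*})^{-1}\left(\Id_{p,q}-g^{*}\Id_{p,q}g'\right)X(g')^{-1}.
\end{equation*}
Taking $g'=g$, we see that $g\in\G$ if and only if $u(g)\in\U$. Since $u(u(g))=g$, the image of $\G$ is the set of unitary matrices with invertible lower right block. For $g\in\G$, the middle factor above is $\Id_{p,q}(1-g^{-1}g')$, and taking determinants gives \eqref{EquationDet}. Differentiating at $g'=g$ gives $u^{-1}du=(X^{*})^{-1}\Id_{p,q}(g^{-1}dg)X^{-1}$. The map $S\mapsto(X^{*})^{-1}SX^{-1}$ has determinant $|\det X|^{-2n}$ on skew-hermitian matrices, which proves the formula for the measures.
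\end{proof}

\begin{defn}
For a function $\Phi$ on $\U$, a function $\psi$ on $\G$ and $s\in\mathbb{C}$, we put
\begin{equation*}
F_{s}[\Phi](g)=\Phi(u(g))\,\chi(\jj(g))\,|\jj(g)|^{-2s-n},\qquad \ZZ(s,\Phi,\psi)=\int_{\G}F_{s}[\Phi](g)\,\psi(g^{-1})\,dg .
\end{equation*}
The \emph{Cauchy kernel} is the class function, defined on $\G$ and on $\U$ by the same formula,
\begin{equation*}
\kappa_{s}(g)=\chi(\det(1-g))\,|\det(1-g)|^{2s-n}.
\end{equation*}
It is continuous when $\Re(s)>\frac{n}{2}$.
\end{defn}

\begin{rema}\label{RemarkDoubling}
If $\psi$ is a matrix coefficient of $\Pi$, then $\ZZ(s,\Phi,\psi)$ is the doubling integral \eqref{IntroZeta}. Indeed, endow $\mathbb{C}^{2n}$ with the form ${\rm diag}(\Id_{p,q},-\Id_{p,q})$. A vector of the degenerate principal series of $\U(n,n)$ is a smooth function $f$ on the $2n\times n$ matrices of rank $n$ with isotropic column span, such that $f(xa)=\chi(\det a)|\det a|^{-2s-n}f(x)$ for $a\in{\rm GL}(n,\mathbb{C})$. A permutation of the rows turns $\binom{1}{g}$ into $\binom{1}{u(g)}X(g)$. So the functions $g\mapsto f\binom{1}{g}$ are exactly the $F_{s}[\Phi]$ with $\Phi$ smooth. In this model, the standard intertwining operator is a scalar multiple of $\Phi\mapsto\Phi*\kappa_{s}$.
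\end{rema}

\begin{lemme}\label{LemmaConvolution}
If $\Re(s)>\frac{n}{2}$ and $\Phi$ is continuous, then $F_{s}[\Phi]*\kappa_{s}=c_{0}^{-1}\chi(-1)^{q}\,F_{-s}[\Phi*\kappa_{s}]$, where the first convolution is on $\G$ and the second is on $\U$.
\end{lemme}

\begin{proof}
By \eqref{EquationDet}, $F_{s}[\Phi](g)\,\kappa_{s}(g^{-1}g')$ is equal to
\begin{equation*}
\chi(-1)^{q}\,\chi(\jj(g'))\,|\jj(g')|^{2s-n}\cdot\Phi(u(g))\,\kappa_{s}\left(u(g)^{-1}u(g')\right)|\jj(g)|^{-2n}.
\end{equation*}
We integrate over $g$ and use Lemma \ref{LemmaTransform}.
\end{proof}

\section{Discrete series representations and an integral over the compact Cartan subgroup}\label{SectionCartan}

The discrete series representations $\Pi=\Pi_{\lambda}$ of $\G$ are indexed by the $\lambda\in\mathscr{C}^{n}$ with distinct entries such that $\lambda_{1}>\cdots>\lambda_{p}$ and $\lambda_{p+1}>\cdots>\lambda_{n}$. Let $\Delta(h)=\det(h_{i}^{\rho_{j}})$ be the Weyl denominator and $V(\lambda)=\prod_{i<j}(\lambda_{i}-\lambda_{j})$. We will use the following facts (see \cite{KNA} for (1)--(3), and \cite{CD} and \cite[Theorem~5.1]{ART} for (4)).

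\begin{theo}\label{TheoremFacts}
\begin{enumerate}
\item On $\Hc$, the character of $\Pi$ satisfies $\Delta(h)\Theta_{\Pi}(h)=\pm\sum_{w\in\mathscr{S}_{p}\times\mathscr{S}_{q}}\sgn(w)h^{w\lambda}$.
\item The lowest $\K$-type $\tau$ of $\Pi$ has multiplicity one, and
\begin{equation*}
\tau_{i}=\lambda_{i}-\frac{1}{2}\sum_{j}\vartheta_{i}\vartheta_{j}\,\sgn(\lambda_{i}-\lambda_{j}).
\end{equation*}
The highest weight of any $\K$-type of $\Pi$ is $\tau$ plus a sum of roots $e_{i}-e_{j}$ with $\lambda_{i}>\lambda_{j}$.
\item The formal degree of $\Pi$ is $d_{\Pi}=\pi^{-pq}\,|V(\lambda)|\,\big/\big(\prod_{k<p}k!\prod_{k<q}k!\big)$.
\item There is a pseudo-coefficient $f_{\Pi}\in\mathscr{C}^{\infty}_{c}(\G)$. For $\Pi'$ irreducible and tempered, the trace of $\int f_{\Pi}(g)\Pi'(g^{-1})dg$ is $1$ if $\Pi'=\Pi$, and $0$ otherwise. The regular semisimple orbital integrals of $f_{\Pi}$ are equal to $\Theta_{\Pi}$ on $\Hc$ and vanish on the non-compact Cartan subgroups.
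\end{enumerate}
\end{theo}

In (3), the constant corresponds to our choice of $dg$. It can be read off from Hua's integral $\int\det(1-w^{*}w)^{a}dw$, applied to a holomorphic discrete series of scalar weight.

\begin{prop}\label{PropositionCauchy}
There are a meromorphic function $b(s)$, not identically zero, and signs $\varepsilon(\lambda)$, such that for every $\lambda\in\mathscr{C}^{n}$ and $\Re(s)>\frac{n}{2}$,
\begin{equation*}
{\rm I}_{s}(\lambda):=\int_{\Hc}\kappa_{s}(h)\,\Delta(h)\,h^{-\lambda}\,dh=\varepsilon(\lambda)\,b(s)\,V(\lambda)\,\frac{\LL(-s,\lambda)}{\LL(s,\lambda)} .
\end{equation*}
\end{prop}

\begin{proof}
Put $a=s-\frac{n}{2}+\frac{e}{2}$ and $a'=s-\frac{n}{2}-\frac{e}{2}$. Then $\kappa_{s}(h)=\prod_{i}(1-h_{i})^{a}(1-h_{i}^{-1})^{a'}$ and $\Delta(h)h^{-\lambda}=\det(h_{i}^{\rho_{j}-\lambda_{i}})$. So ${\rm I}_{s}(\lambda)$ is the determinant of the Cauchy beta integrals
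\begin{equation*}
\frac{1}{2i\pi}\int_{|z|=1}(1-z)^{a}(1-z^{-1})^{a'}z^{-k}\,\frac{dz}{z}=\frac{(-1)^{k}\,\Gamma(a+a'+1)}{\Gamma(a+1-k)\,\Gamma(a'+1+k)},\qquad k=\lambda_{i}-\rho_{j}.
\end{equation*}
We have $a+1-k=s+\frac{1}{2}-\dot{\lambda}_{i}-(j-1)$ and $a'+1+k=s+\frac{1}{2}+\dot{\lambda}_{i}-(n-j)$. Hence the $(i,j)$ entry is
\begin{equation*}
\frac{(-1)^{k}\,\Gamma(2s-n+1)\,P_{j}(\dot{\lambda}_{i})}{\Gamma(s+\frac{1}{2}+\dot{\lambda}_{i})\,\Gamma(s+\frac{1}{2}-\dot{\lambda}_{i})},\qquad P_{j}(x)=\prod_{m=1}^{j-1}\left(s+\tfrac{1}{2}-x-m\right)\prod_{m=1}^{n-j}\left(s+\tfrac{1}{2}+x-m\right).
\end{equation*}
The signs $(-1)^{k}$ factor out of the rows and columns. The $P_{j}$ have degree $n-1$ in $x$, so $\det(P_{j}(\dot{\lambda}_{i}))$ is $V(\lambda)$ times a polynomial in $s$ which does not depend on $\lambda$. Finally, for $x=|\dot{\lambda}_{i}|$,
\begin{equation*}
\frac{1}{\Gamma(s+\frac{1}{2}-x)}=\frac{\sin\pi(s+\frac{1}{2}-x)}{\pi}\,\Gamma\left(\tfrac{1}{2}-s+x\right),
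\end{equation*}
and the sine does not depend on $\lambda$ or $i$, up to sign, because $x\in\mathbb{Z}+\frac{n-1-e}{2}$. This proves the formula. By Weyl's formulas, the numbers ${\rm I}_{s}(\sigma+\rho)$ are the Fourier coefficients of the non-zero class function $\kappa_{s}$ on $\U$. So $b$ is not identically zero.
\end{proof}

\begin{nota}
Let $M_{s}$ be the operator which acts on the matrix coefficients of the representation $\sigma$ of $\U$ by the scalar
\begin{equation*}
\varepsilon(\sigma+\rho)\,\frac{\LL(-s,\sigma+\rho)}{\LL(s,\sigma+\rho)} .
\end{equation*}
On the connected set $\Omega=\mathbb{C}\setminus\frac{1}{2}\mathbb{Z}_{>0}$, these scalars are holomorphic, and they grow polynomially in $\sigma$, locally uniformly in $s$. So $M_{s}$ is a holomorphic family of operators on $\mathscr{C}^{\infty}(\U)$. It is unitary for $s\in i\mathbb{R}$. We put
\begin{equation*}
T_{s}=F_{-s}\circ M_{s}\circ F_{s}^{-1}.
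\end{equation*}
For $f\in\mathscr{C}^{\infty}_{c}(\G)$, $T_{s}f$ is a smooth function on $\G$ depending holomorphically on $s\in\Omega$. For $s\in i\mathbb{R}$, Lemma \ref{LemmaTransform} shows that $T_{s}$ is a unitary operator on $L^{2}(\G)$.
\end{nota}

Since $\dim\sigma=V(\sigma+\rho)/V(\rho)$, Proposition \ref{PropositionCauchy} gives $\Phi*\kappa_{s}=V(\rho)b(s)M_{s}\Phi$ on $\U$. By Lemma \ref{LemmaConvolution}, there is a constant $c_{1}\neq0$ such that
\begin{equation}\label{EquationT}
f*\kappa_{s}=c_{1}\,b(s)\,T_{s}f,\qquad\left(f\in\mathscr{C}^{\infty}_{c}(\G),\ s\in\Omega,\ \Re(s)>\tfrac{n}{2}\right).
\end{equation}
We now use Proposition \ref{PropositionCauchy} a second time, for $\G$. The function $b(s)$ will cancel.

\begin{prop}\label{PropositionFE}
Let $\psi$ be a matrix coefficient of $\Pi_{\lambda}$. There is a constant $c_{\lambda}$ such that, for every smooth $\Phi$ and every $s\in i\mathbb{R}$,
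\begin{equation*}
\ZZ(-s,M_{s}\Phi,\psi)=c_{\lambda}\,\frac{\LL(-s,\lambda)}{\LL(s,\lambda)}\,\ZZ(s,\Phi,\psi).
\end{equation*}
\end{prop}

\begin{proof}
Since $\kappa_{s}$ is a class function, \eqref{EquationT} shows that $T_{s}$ commutes with left and right translations on $\mathscr{C}^{\infty}_{c}(\G)$, first for $\Re(s)$ large and then on all of $\Omega$ by continuation. Let $s\in i\mathbb{R}$. Then $T_{s}$ acts on the Plancherel decomposition of $L^{2}(\G)$ by a bounded measurable function $\gamma_{s}(\Pi')$, and
\begin{equation*}
(T_{s}f)(1)=\int\gamma_{s}(\Pi')\ \tr\left(\int_{\G}f(g)\Pi'(g^{-1})dg\right)d\mu(\Pi'),\qquad(f\in\mathscr{C}^{\infty}_{c}(\G)).
\end{equation*}
Indeed, this is the Plancherel formula when $f$ is a convolution of two test functions, and every $f$ is a finite sum of such convolutions by the theorem of Dixmier and Malliavin. For $\Pi=\Pi_{\lambda}$ and $f=f_{\Pi}$, we get $(T_{s}f_{\Pi})(1)=d_{\Pi}\gamma_{s}(\Pi)$.

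We compute the left-hand side for $\Re(s)>\frac{n}{2}$. By \eqref{EquationT}, Weyl's integration formula and Theorem \ref{TheoremFacts} (4) and (1), only the compact Cartan subgroup contributes:
\begin{equation*}
c_{1}b(s)\,(T_{s}f_{\Pi})(1)=\int_{\G}f_{\Pi}(g)\kappa_{s}(g^{-1})dg=\frac{1}{p!\,q!}\int_{\Hc}|\Delta(h)|^{2}\,\Theta_{\Pi}(h)\,\kappa_{s}(h^{-1})\,dh=\pm{\rm I}_{s}(\lambda).
\end{equation*}
By Proposition \ref{PropositionCauchy} and continuation in $s$, we get $\gamma_{s}(\Pi)=c_{\lambda}\LL(-s,\lambda)/\LL(s,\lambda)$ on $i\mathbb{R}$, with $c_{\lambda}$ independent of $s$.

Finally, $\ZZ(s,\Phi,\psi)$ is the inner product in $L^{2}(\G)$ of $F_{s}[\Phi]$ with $g\mapsto\overline{\psi(g^{-1})}$, which is a matrix coefficient of $\Pi$. Since $F_{-s}[M_{s}\Phi]=T_{s}F_{s}[\Phi]$, the proposition follows.
\end{proof}

\section{Computation of the doubling integral for discrete series representations}\label{SectionDS}

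The next proposition says that the functional equation and a bound determine the integral up to a polynomial.

\begin{prop}\label{PropositionUniqueness}
Let $\psi$ be a bounded continuous function on $\G$ such that $|\jj(g)|^{-n}\psi(g^{-1})$ is integrable, and let $\Phi$ be a matrix coefficient of the representation $\sigma$ of $\U$. Let $\LL(s)=\prod_{i=1}^{n}\Gamma(s+\frac{1}{2}+x_{i})$, with $\Re(x_{i})\geq0$. Assume that, for some constant $c$,
\begin{equation*}
\ZZ(-s,M_{s}\Phi,\psi)=c\,\frac{\LL(-s)}{\LL(s)}\,\ZZ(s,\Phi,\psi),\qquad(s\in i\mathbb{R}).
\end{equation*}
Then $E(s)=\ZZ(s,\Phi,\psi)\,\LL(s,\sigma+\rho)/\LL(s)$ is a polynomial. Moreover, with $N=|\sigma+\rho|_{e}-\sum_{i}x_{i}-pq$,
\begin{equation*}
\lim_{s\to+\infty}s^{-N}E(s)=\pi^{pq}\int_{\K}F_{0}[\Phi](k)\,\psi(k^{-1})\,dk .
\end{equation*}
\end{prop}

\begin{proof}
Since $|\jj|\geq1$, the function $\ZZ(s,\Phi,\psi)$ is bounded and continuous for $\Re(s)\geq0$, and holomorphic for $\Re(s)>0$. On the closed half-plane, $\LL(s,\sigma+\rho)/\LL(s)$ is holomorphic, and by Stirling's formula it is asymptotic to $s^{N+pq}$ as $|s|\to\infty$. So $E$ has polynomial growth there.

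By the definition of $M_{s}$, the hypothesis says that $E(-s)=c'E(s)$ on $i\mathbb{R}$, with $c'=\pm c$. We extend $E$ to the left half-plane by $E(s)=c'E(-s)$. The extension is continuous, hence entire by Morera's theorem. It has polynomial growth, so it is a polynomial.

For the limit, integrate first over $\K$. This gives
\begin{equation*}
\ZZ(s,\Phi,\psi)=\int_{w^{*}w<1}\det(1-w^{*}w)^{s-\frac{n}{2}}\,\varphi(w)\,dw,
\end{equation*}
where $\varphi$ is bounded, continuous and independent of $s$, and $\varphi(0)=\int_{\K}F_{0}[\Phi](k)\psi(k^{-1})dk$. We replace $w$ by $w/\sqrt{s}$ and use $\det(1-w^{*}w)\leq\exp(-\tr\,w^{*}w)$. By dominated convergence, $s^{pq}\ZZ(s,\Phi,\psi)$ tends to $\pi^{pq}\varphi(0)$.
\end{proof}

\begin{nota}\label{NotationSection}
For a $\K$-type $\tau$, we put
\begin{equation*}
y(\tau)=(\tau_{1},\ldots,\tau_{p},e-\tau_{p+1},\ldots,e-\tau_{n}).
\end{equation*}
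Let $\sigma=\sigma(\tau)$ be the decreasing rearrangement of $y(\tau)$. Let $\xi$ be a unit vector of extremal weight $y(\tau)$ in the representation $\sigma$ of $\U$, and put $\Phi_{\tau}(u)=\langle\sigma(u)\xi,\xi\rangle$. Explicitly, if $y(\tau)_{i_{k}}=\sigma_{k}$ with $i_{1},\ldots,i_{n}$ distinct, and $\sigma_{n+1}=0$, then
\begin{equation*}
\Phi_{\tau}(u)=\prod_{k=1}^{n}\det\left((u_{ab})_{a,b\in\{i_{1},\ldots,i_{k}\}}\right)^{\sigma_{k}-\sigma_{k+1}} .
\end{equation*}
Suppose that $\tau$ has multiplicity one in an admissible representation $\Pi$. Let $v$ be a highest weight vector of $\tau$. Let $v^{\vee}$ be the linear form which is equal to $1$ on $v$ and vanishes on the other $\K$-types and on the other weight spaces of $\tau$. We put $\psi_{\Pi,\tau}(g)=\langle\Pi(g)v,v^{\vee}\rangle$.
\end{nota}

The vector $\xi$ is a highest weight vector for $\U(p)$ and a lowest weight vector for $\U(q)$. For $k=(k_{1},k_{2})\in\K$, we have $u(k)=(k_{1},k_{2}^{-1})$ and $\chi(\jj(k))=\det(k_{2})^{e}$. Hence $F_{0}[\Phi_{\tau}]=\psi_{\Pi,\tau}$ on $\K$, and Schur orthogonality gives
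\begin{equation}\label{EquationSchur}
\int_{\K}F_{0}[\Phi_{\tau}](k)\,\psi_{\Pi,\tau}(k^{-1})\,dk=\frac{1}{\dim\tau} .
\end{equation}

\begin{theo}\label{TheoremDS}
Let $\Pi=\Pi_{\lambda}$ be a discrete series representation of $\U(p,q)$ with lowest $\K$-type $\tau$, and let $\sigma=\sigma(\tau)$. For $\Re(s)\geq0$,
\begin{equation*}
\ZZ(s,\Phi_{\tau},\psi_{\Pi,\tau})=\frac{\pi^{pq}}{\dim\tau}\,\frac{\LL(s,\lambda)}{\LL(s,\sigma+\rho)} .
\end{equation*}
\end{theo}

\begin{proof}
The function $|\jj|^{-n}$ is square integrable by Lemma \ref{LemmaTransform}, and so is $\psi_{\Pi,\tau}$. By Proposition \ref{PropositionFE}, we may apply Proposition \ref{PropositionUniqueness} with $\LL(s)=\LL(s,\lambda)$. Lemma \ref{LemmaKTypes} says that $|\sigma+\rho|_{e}=|\lambda|_{e}+pq$, that is, $N=0$. So the polynomial $E$ has a finite limit at $+\infty$ and is constant. Its value is $\pi^{pq}/\dim\tau$ by \eqref{EquationSchur}.
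\end{proof}

\begin{rema}
All the numbers $|\dot{\lambda}_{i}|$ and $|\dot{\sigma}_{i}+\rho_{i}|$ are congruent modulo $\mathbb{Z}$. So the integral is $\pi^{pq}$ times an element of $\mathbb{Q}(s)$. For example, take the non-holomorphic discrete series of $\U(2,1)$ with $\lambda=(1,-1,0)$, and $e=0$. Then $\tau=(1,-1,0)$, $\sigma+\rho=(2,0,-2)$, and the integral is $\frac{\pi^{2}}{3}(s+\frac{3}{2})^{-2}$.
\end{rema}

\section{The general case and a result of E. Lapid and S. Rallis}\label{SectionGeneral}

Let $0\leq k\leq\min(p,q)$, let $\Pi_{0}$ be a discrete series representation of $\U(p-k,q-k)$ with Harish-Chandra parameter $\lambda^{0}$, and let $\mu\in(\frac{1}{2}\mathbb{Z})^{k}$ and $\nu^{0}\in\mathbb{C}^{k}$. We denote by $I(\nu^{0})$ the representation of $\G$ obtained by normalized parabolic induction from $\Pi_{0}$ and the characters $(z/|z|)^{2\mu_{j}}|z|^{2\nu^{0}_{j}}$ of $\mathbb{C}^{\times}$.

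We form $\Lambda\in\mathbb{R}^{p}\times\mathbb{R}^{q}$ by adding a copy of $\mu$ to each of the two blocks of $\lambda^{0}$ and sorting each block in decreasing order. We define $\nu\in\mathbb{C}^{n}$ by $\nu_{i}=0$ at the entries of $\lambda^{0}$, and $\nu_{i}=\pm\nu^{0}_{j}$ at the two copies of $\mu_{j}$.

\begin{theo}[{\cite{VOG}; see \cite[Section~3]{PAUL} for $\U(p,q)$}]\label{TheoremVogan}
Let $\Pi$ be an irreducible admissible representation of $\G$ and $\tau$ a lowest $\K$-type of $\Pi$. There are data as above such that $\tau$ is a lowest $\K$-type of $I(\nu^{0})$, of multiplicity one, and $\Pi$ is the irreducible subquotient containing $\tau$. The Langlands parameter of this subquotient restricts to $\mathbb{C}^{\times}$ as $\bigoplus_{i}(z/|z|)^{2\Lambda_{i}}|z|^{2\nu_{i}}$. Moreover,
\begin{equation}\label{EquationLKT}
\tau_{i}=\Lambda_{i}-\frac{1}{2}\sum_{j}\vartheta_{i}\vartheta_{j}\,\sgn(\Lambda_{i}-\Lambda_{j})+\frac{1}{2}\vartheta_{i}\,\delta(\Lambda_{i}),
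\end{equation}
where $\delta(c)=\pm1$ if $c\in\mathscr{C}$ occurs equally often in the two blocks of $\Lambda$, and $\delta(c)=0$ otherwise.
\end{theo}

We put
\begin{equation*}
\LL(s,\Pi)=\prod_{i=1}^{n}\Gamma\left(s+\tfrac{1}{2}+|\dot{\Lambda}_{i}|+\nu_{i}\right).
\end{equation*}
This is $L(s+\frac{1}{2},\Pi\times\chi^{-1})$, up to a constant multiple of $(2\pi)^{ns}$. It is unchanged when $\nu$ is replaced by $-\nu$. The local functional equation of the doubling method, together with the archimedean property of its $\gamma$-factor, can therefore be stated as follows.

\begin{theo}[{\cite[Theorems~3 and~4]{LR}}]\label{TheoremLR}
There is a meromorphic function $c(s)$, which depends only on $\G$ and $\chi$, with the following property. For every irreducible admissible $\Pi$, there is a constant $c_{\Pi}\neq0$ such that
\begin{equation*}
\ZZ(-s,M_{s}\Phi,\psi)=c_{\Pi}\,c(s)\,\frac{\LL(-s,\Pi)}{\LL(s,\Pi)}\,\ZZ(s,\Phi,\psi)
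\end{equation*}
for every $\U$-finite $\Phi$ and every $\K$-finite matrix coefficient $\psi$ of $\Pi$. Both sides are defined by meromorphic continuation.
\end{theo}

Here $c(s)$ collects the powers of $2\pi$ and the scalar which relates $M_{s}$ to the normalized intertwining operator of \cite{LR} (see Remark \ref{RemarkDoubling}). The constant $c_{\Pi}$ collects the root number and the central sign of $\Pi$. The choice between $\chi$ and $\chi^{-1}$ depends on the embedding of $\G$ in $\U(n,n)$, and for ours it is fixed by Proposition \ref{PropositionFE}.

\begin{theo}\label{TheoremGeneral}
Let $\Pi$ be an irreducible admissible representation of $\U(p,q)$, let $\tau$ be a lowest $\K$-type of $\Pi$, and let $\sigma=\sigma(\tau)$. For $\Re(s)$ large enough,
\begin{equation*}
\ZZ(s,\Phi_{\tau},\psi_{\Pi,\tau})=\frac{\pi^{pq}}{\dim\tau}\,\frac{\LL(s,\Pi)}{\LL(s,\sigma+\rho)} .
\end{equation*}
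\end{theo}

\begin{proof}
We compare Theorem \ref{TheoremLR} with Proposition \ref{PropositionFE} for one discrete series representation of $\G$. The integral does not vanish identically, by Theorem \ref{TheoremDS}, so the function $c(s)$ is constant.

Assume first that $\nu^{0}$ is purely imaginary, so that $\Pi$ is tempered. In the Cartan decomposition of $\G$, with coordinates $x_{1}\geq\cdots\geq x_{\min(p,q)}\geq0$, we have $|\jj|=\prod_{i}\cosh x_{i}$. The half sum of the restricted roots is $\sum_{i}(n+1-2i)x_{i}\leq(n-1)\sum_{i}x_{i}$. By Harish-Chandra's bound for tempered matrix coefficients, $\ZZ(s,\Phi,\psi_{\Pi,\tau})$ converges absolutely for $\Re(s)>-\frac{1}{2}$. So Proposition \ref{PropositionUniqueness} applies with $\LL(s)=\LL(s,\Pi)$. Since $\sum_{i}\nu_{i}=0$, Lemma \ref{LemmaKTypes} gives $N=0$, and we conclude by \eqref{EquationSchur} as before.

In general, $\psi_{\Pi,\tau}=\psi_{I(\nu^{0}),\tau}$. This function is holomorphic in $\nu^{0}$, and it is bounded by a constant times a power of $|\jj|$, locally uniformly in $\nu^{0}$. So, when $\nu^{0}$ stays in a ball and $\Re(s)$ is large, both sides of the formula are holomorphic in $\nu^{0}$. They agree for imaginary $\nu^{0}$, hence everywhere.
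\end{proof}

\begin{coro}
The section $\LL(s,\sigma+\rho)F_{s}[\Phi_{\tau}]$ is holomorphic for $\Re(s)>-\frac{1}{2}$, and $M_{s}$ sends it to its own value at $-s$, up to sign. Its doubling integral against $\psi_{\Pi,\tau}$ is $\pi^{pq}(\dim\tau)^{-1}\LL(s,\Pi)$. This solves Problem \ref{Problem} (1).
\end{coro}

\begin{proof}
This follows from the definition of $M_{s}$ and Theorem \ref{TheoremGeneral}.
\end{proof}

\section{The Weil representation and a formula for the projection $\mathscr{P}_{\Pi}$}\label{SectionWeil}

In this section, $r$ and $t$ are non-negative integers with $r+t\geq n$. We put $s_{0}=\frac{1}{2}(r+t-n)$ and take $e=t-r$.

We first recall the Fock model (see \cite{KV}). Let $S_{n}$ be the symmetric algebra of $\mathb{C}^{n}\otimes\mathbb{C}^{r}$, with generators $x_{ik}$ and the Fock inner product. Then $S_{n}=S_{p}\otimes S_{q}$, where $S_{p}$ involves the rows $i\leq p$ and $S_{q}$ the rows $i>p$. The Weil representation $\omega_{r}$ of $\G\times\U(r)$ acts on the completion of $\mathscr{F}_{r}=S_{p}\otimes\overline{S_{q}}$. The group $\K\times\U(r)$ acts in the natural way, twisted by $\det(k_{2})^{-r}$. For $i\leq p<j$, the root vector $E_{ij}$ acts by multiplication by $Q_{ij}=\sum_{k}x_{ik}\bar{x}_{jk}$, and $E_{ji}$ acts by $-Q_{ij}^{*}$. The decomposition
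\begin{equation*}
g=\begin{pmatrix}1&BD^{-1}\\0&1\end{pmatrix}\begin{pmatrix}A-BD^{-1}C&0\\0&D\end{pmatrix}\begin{pmatrix}1&0\\D^{-1}C&1\end{pmatrix},
\end{equation*}
applied to exponential vectors, gives the usual Gaussian kernel of $\omega_{r}(g)$. For $f_{1},f_{1}'\in S_{p}$ and $f_{2},f_{2}'\in S_{q}$, it reads
\begin{equation}\label{EquationGauss}
\left\langle\omega_{r}(g)(f_{1}\otimes\bar{f}_{2}),f_{1}'\otimes\bar{f}_{2}'\right\rangle=\jj(g)^{-r}\left\langle u(g)(f_{1}f_{2}'),f_{1}'f_{2}\right\rangle .
\end{equation}

The Weil representation of $(\U(p,q),\U(r,t))$ restricts to $\G\times\U(r)\times\U(t)$ as $\omega=\omega_{r}\otimes\overline{\omega_{t}}$, up to a character. The genuine representation used in \cite{PAUL} and \cite{MER} restricts to $\G$ as $\omega\otimes\det^{-e/2}$, so their Harish-Chandra parameter is our $\dot{\lambda}$. By \eqref{EquationGauss}, the matrix coefficients of polynomial vectors are $O(|\jj|^{-r-t})$, hence square integrable.

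\begin{nota}\label{NotationWeil}
Let $\Pi=\Pi_{\lambda}$ be a discrete series representation with lowest $\K$-type $\tau$. Put $\epsilon_{i}=1$ if $\dot{\lambda}_{i}\geq0$ and $\epsilon_{i}=-1$ otherwise, and $\eta_{i}=\epsilon_{i}\vartheta_{i}$. Let
\begin{equation*}
\PP^{\pm}=\{i\leq p:\epsilon_{i}=\pm1\},\qquad\QQ^{\pm}=\{i>p:\epsilon_{i}=\pm1\},\qquad\II^{\pm}=\PP^{\pm}\cup\QQ^{\mp},
\end{equation*}
and $r_{0}=|\II^{+}|$, $t_{0}=|\II^{-}|$. Among the indices $j$ with $\epsilon_{j}=\epsilon_{i}$ and $|\dot{\lambda}_{j}|<|\dot{\lambda}_{i}|$, let $k_{i}$ be the number with $\vartheta_{j}\neq\vartheta_{i}$, and $k_{i}'$ the number with $\vartheta_{j}=\vartheta_{i}$. We put $\hat{\lambda}_{i}=\epsilon_{i}(|\dot{\lambda}_{i}|+k_{i})$ and $a_{i}=\eta_{i}\,y(\tau)_{i}$. By Equation \eqref{EquationAlpha} of the appendix,
\begin{equation}\label{EquationExponents}
a_{i}=|\dot{\lambda}_{i}|-\frac{1}{2}+k_{i}-k_{i}'-\frac{\eta_{i}}{2}\big((r-r_{0})-(t-t_{0})\big).
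\end{equation}
\end{nota}

From now on, we assume that
\begin{equation}\label{Hypothesis}
r\geq r_{0},\qquad t\geq t_{0},\qquad a_{i}\geq0\quad(1\leq i\leq n).
\end{equation}

\begin{rema}
Suppose that $r+t=n$. Then $\Pi$ occurs in the theta correspondence if and only if $(r,t)=(r_{0},t_{0})$ (see \cite[Theorem~6.1]{PAUL}). In this case $\dot{\lambda}_{i}\in\mathbb{Z}+\frac{1}{2}$, so $|\dot{\lambda}_{i}|\geq k_{i}'+\frac{1}{2}$ and \eqref{Hypothesis} holds automatically. In general, \eqref{Hypothesis} holds if $r\geq r_{0}$, $t\geq t_{0}$ and all $|\dot{\lambda}_{i}|\geq s_{0}+\frac{1}{2}$. This is the range of \cite{LI}.
\end{rema}

Let $\mathscr{E}^{+}\subseteq\mathscr{F}_{r}$ be the space of highest weight vectors for $\K$ which have degree $a_{i}$ in each row $i\in\II^{+}$ and degree $0$ in the other rows. Let $\mathscr{E}^{-}\subseteq\mathscr{F}_{t}$ be the space of lowest weight vectors defined in the same way from $\II^{-}$. Let $\mathscr{E}_{0}^{\pm}\subseteq\mathscr{E}^{\pm}$ be the subspace killed by all the $Q_{ij}^{*}$.

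By \cite[Chapter~III]{KV} and \eqref{Hypothesis}, $\mathscr{E}_{0}^{+}$ is a non-zero irreducible $\U(r)$-module, which has multiplicity one in $\mathscr{E}^{+}$. Its highest weight vector is a product of minors. The same holds for $\mathscr{E}_{0}^{-}$ and $\U(t)$. We put
\begin{equation*}
\mathscr{E}=\mathscr{E}^{+}\otimes\overline{\mathscr{E}^{-}},\qquad\mathscr{E}_{0}=\mathscr{E}_{0}^{+}\otimes\overline{\mathscr{E}_{0}^{-}} .
\end{equation*}
The space $\mathscr{E}$ consists of highest weight vectors for $\K$, of weight $\tau$ and of degree $N_{0}=\sum_{i}a_{i}$. The elements of $\mathscr{E}_{0}$ are the joint harmonic vectors attached to $\tau$.

\begin{theo}\label{TheoremWeil}
Assume \eqref{Hypothesis}. Let $\phi\in\mathscr{E}_{0}$ be a unit vector, and let $v$ be a unit highest weight vector of $\tau$ in $\Pi$. Then \eqref{IntroTheta} holds, and
\begin{equation*}
\|\mathscr{P}_{\Pi}\phi\|^{2}=\frac{|V(\lambda)|}{{\rm D}_{c}\,{\rm D}^{+}\,{\rm D}^{-}\,\prod_{i=1}^{n}\left(s_{0}+\frac{1}{2}+|\dot{\lambda}_{i}|\right)_{k_{i}}},
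\end{equation*}
where
\begin{equation*}
{\rm D}_{c}=\prod_{\substack{i<j\\ \vartheta_{i}=\vartheta_{j}}}(\hat{\lambda}_{i}-\hat{\lambda}_{j}),\quad
{\rm D}^{+}=\prod_{\substack{i\in\PP^{+}\\ j\in\QQ^{-}}}(\hat{\lambda}_{i}-\hat{\lambda}_{j}+t-t_{0}),\quad
{\rm D}^{-}=\prod_{\substack{i\in\QQ^{+}\\ j\in\PP^{-}}}(\hat{\lambda}_{i}-\hat{\lambda}_{j}+r-r_{0}).
\end{equation*}
\end{theo}

The matrix coefficient of $\phi$ is not equal to $F_{s_{0}}[\Phi_{\tau}]$ in general. The next two lemmas compare their integrals.

\begin{lemme}\label{LemmaProjection}
For $\phi_{1},\phi_{2}\in\mathscr{E}$, we have
\begin{equation*}
\int_{\G}\langle\omega(g)\phi_{1},\phi_{2}\rangle\,\overline{\langle\Pi(g)v,v\rangle}\,dg=d_{\Pi}^{-1}\langle\mathscr{P}_{\Pi}\phi_{1},\phi_{2}\rangle .
\end{equation*}
Moreover, $\mathscr{P}_{\Pi}$ vanishes on the orthogonal complement of $\mathscr{E}_{0}$ in $\mathscr{E}$.
\end{lemme}

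\begin{proof}
The matrix coefficients of vectors of $\mathscr{E}$ are square integrable. By Godement's theorem, each of these vectors generates a subrepresentation of $L^{2}(\G)$, so only its $\Pi$-isotypic part contributes to the integral. Since $\tau$ has multiplicity one in $\Pi$, this part lies in $v\otimes{\rm Hom}_{\G}(\Pi,\omega)$. The first assertion now follows from Schur orthogonality.

We next show that $\mathscr{P}_{\Pi}$ kills all polynomials of degree less than $N_{0}$. The weight $\mu$ of a monomial of degree $d$ satisfies $\sum_{i}|y(\mu)_{i}|\leq d$. So, if $d<N_{0}$,
\begin{equation*}
\sum_{i}\epsilon_{i}(\mu_{i}-\tau_{i})=\sum_{i}\eta_{i}\,y(\mu)_{i}-N_{0}<0 .
\end{equation*}
By Theorem \ref{TheoremFacts} (2), such a weight is not the highest weight of a $\K$-type of $\Pi$. This proves the claim.

The orthogonal complement of the common kernel of the $Q_{ij}^{*}$ in $\mathscr{F}_{r}$ is the ideal generated by the $Q_{ij}$. Both spaces are $\K$-stable. So a vector of $(\mathscr{E}^{+}\ominus\mathscr{E}^{+}_{0})\otimes\overline{\mathscr{E}^{-}}$ is a sum of terms $(Q_{ij}\otimes1)f$, with $f$ of degree $N_{0}-2$. The root vector $E_{ij}$ lowers the degree in $\overline{\mathscr{F}_{t}}$. Hence $(Q_{ij}\otimes1)f-\omega(E_{ij})f$ has degree less than $N_{0}$. Since $\mathscr{P}_{\Pi}\omega(E_{ij})f=\omega(E_{ij})\mathscr{P}_{\Pi}f=0$, we get $\mathscr{P}_{\Pi}(Q_{ij}\otimes1)f=0$. The same argument, with $E_{ji}$, applies to $\mathscr{E}^{+}\otimes\overline{\mathscr{E}^{-}\ominus\mathscr{E}^{-}_{0}}$.
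\end{proof}

\begin{lemme}\label{LemmaRecoupling}
There are numbers $\varkappa^{+}$ and $\varkappa^{-}$ such that
\begin{equation*}
d_{\Pi}\,\ZZ(s_{0},\Phi_{\tau},\psi_{\Pi,\tau})=\varkappa^{+}\,\overline{\varkappa^{-}}\ \|\mathscr{P}_{\Pi}\phi\|^{2}.
\end{equation*}
The number $\varkappa^{+}$ depends only on $r$ and on the two families $(a_{i})_{i\in\PP^{+}}$ and $(a_{i})_{i\in\QQ^{-}}$. It is equal to $1$ if both are empty. The number $\varkappa^{-}$ is the same function of $t$, $(a_{i})_{i\in\PP^{-}}$ and $(a_{i})_{i\in\QQ^{+}}$.
\end{lemme}

\begin{proof}
Let $y^{\pm}=\sum_{i\in\II^{\pm}}a_{i}e_{i}$, so that $y(\tau)=y^{+}-y^{-}$. Let $\sigma^{\pm}$ be the decreasing rearrangement of $y^{\pm}$, and let $\xi^{\pm}$ be a unit vector of extremal weight $y^{\pm}$ in the representation $\sigma^{\pm}$ of $\U$. The weights $y^{+}$ and $-y^{-}$ lie in a common closed Weyl chamber. So $\xi^{+}\otimes\overline{\xi^{-}}$ is an extremal vector of the Cartan component $\sigma$, and
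\begin{equation}\label{EquationFactor}
F_{s_{0}}[\Phi_{\tau}](g)=\jj(g)^{-r}\langle\sigma^{+}(u(g))\xi^{+},\xi^{+}\rangle\cdot\overline{\jj(g)^{-t}\langle\sigma^{-}(u(g))\xi^{-},\xi^{-}\rangle}.
\end{equation}

The partition $\sigma^{+}$ has at most $r$ non-zero parts. By the Cauchy decomposition, its isotypic component in $S_{n}$ is $\sigma^{+}\otimes W$, with $W$ a non-zero irreducible $\U(r)$-module. Let $O$ be the orthogonal projection of $S_{n}$ onto $\xi^{+}\otimes W$, divided by $\dim W$. Then $\tr(uO)=\langle\sigma^{+}(u)\xi^{+},\xi^{+}\rangle$.

Let $R^{+}$ be the operator on $\mathscr{F}_{r}$ obtained from $O$ by transposition in the factor $S_{q}$. This operation replaces $\langle\,\cdot\,,f_{1}'f_{2}\rangle f_{1}f_{2}'$ by $\langle\,\cdot\,,f_{1}'\otimes\bar{f}_{2}'\rangle f_{1}\otimes\bar{f}_{2}$. By \eqref{EquationGauss}, the first factor of \eqref{EquationFactor} is $\tr(\omega_{r}(g)R^{+})$. The operator $R^{+}$ commutes with $\U(r)$. The vector $\xi^{+}$ is of highest weight for $\U(p)$ and of lowest weight for $\U(q)$. Therefore $R^{+}$ has its range in $\mathscr{E}^{+}$ and vanishes on the orthogonal complement of $\mathscr{E}^{+}$. By multiplicity one, $R^{+}$ acts on $\mathscr{E}_{0}^{+}$ by a scalar, and we let $\varkappa^{+}$ be its trace on $\mathscr{E}_{0}^{+}$.

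The spaces $\xi^{+}\otimes W$, $\mathscr{E}^{+}$ and $\mathscr{E}_{0}^{+}$ involve only the variables in the rows of $\II^{+}$. They do not change if the other rows are deleted. So $\varkappa^{+}$ depends only on the stated data.

We define $R^{-}$ and $\varkappa^{-}$ in the same way, after reversing the order of the rows in each block. Then $F_{s_{0}}[\Phi_{\tau}](g)=\tr(\omega(g)R)$, with $R=R^{+}\otimes\overline{R^{-}}$. By Lemma \ref{LemmaProjection},
\begin{equation*}
d_{\Pi}\,\ZZ(s_{0},\Phi_{\tau},\psi_{\Pi,\tau})=\tr(\mathscr{P}_{\Pi}R),
\end{equation*}
and only $\mathscr{E}_{0}$ contributes to this trace. The compression of $\mathscr{P}_{\Pi}$ to the irreducible $\U(r)\times\U(t)$-module $\mathscr{E}_{0}$ is the scalar $\|\mathscr{P}_{\Pi}\phi\|^{2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremWeil}]
Equation \eqref{IntroTheta} is part of Lemma \ref{LemmaProjection}. We will use Theorem \ref{TheoremDS} three times: once for $\Pi$, and once for each of two holomorphic discrete series, which determine $\varkappa^{+}$ and $\varkappa^{-}$.

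Let $i<j$ lie in the same block. By Theorem \ref{TheoremFacts} (2), the number $\tau_{i}-\tau_{j}+j-i$ is $\lambda_{i}-\lambda_{j}$ plus the number of entries of the other block lying between $\lambda_{j}$ and $\lambda_{i}$. This is $\hat{\lambda}_{i}-\hat{\lambda}_{j}$. By Weyl's dimension formula and Theorem \ref{TheoremFacts} (3), we get $\pi^{pq}d_{\Pi}/\dim\tau=|V(\lambda)|/{\rm D}_{c}$.

The first $r_{0}$ entries of $\sigma$ are $\sigma^{+}_{1},\ldots,\sigma^{+}_{r_{0}}$, and the others are $-\sigma^{-}_{t_{0}},\ldots,-\sigma^{-}_{1}$. Lemma \ref{LemmaKTypes} gives the signs of the $\dot{\sigma}_{i}+\rho_{i}$, so that $\LL(s_{0},\sigma+\rho)=\mathsf{G}^{+}\mathsf{G}^{-}$, where
\begin{equation*}
\mathsf{G}^{+}=\prod_{i=1}^{r_{0}}\Gamma(\sigma_{i}^{+}+r+1-i),\qquad\mathsf{G}^{-}=\prod_{i=1}^{t_{0}}\Gamma(\sigma_{i}^{-}+t+1-i).
\end{equation*}
By Theorem \ref{TheoremDS} and Lemma \ref{LemmaRecoupling},
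\begin{equation}\label{EquationMaster}
\varkappa^{+}\,\overline{\varkappa^{-}}\ \|\mathscr{P}_{\Pi}\phi\|^{2}=\frac{|V(\lambda)|}{{\rm D}_{c}}\cdot\frac{\prod_{i}\Gamma(s_{0}+\frac{1}{2}+|\dot{\lambda}_{i}|)}{\mathsf{G}^{+}\,\mathsf{G}^{-}} .
\end{equation}

Now consider the dual pair $(\U(|\PP^{+}|,|\QQ^{-}|),\U(r))$, with the rows indexed by $\II^{+}$. For this pair, $t$, $e$ and $s_{0}$ are replaced by $0$, $-r$ and $s_{1}=\frac{1}{2}(r-r_{0})$. A unit vector $\phi^{+}\in\mathscr{E}_{0}^{+}$ generates an irreducible lowest weight module $\Pi^{+}$ (see \cite{KV}). Its lowest $\K$-type has entries $a_{i}$ for $i\in\PP^{+}$ and $-r-a_{i}$ for $i\in\QQ^{-}$. By Theorem \ref{TheoremFacts} (2), $\Pi^{+}$ is the holomorphic discrete series whose parameter $\lambda^{+}$ is given by
\begin{equation*}
\lambda^{+}_{i}+\frac{r}{2}=\epsilon_{i}\left(a_{i}+k_{i}'+\frac{1}{2}+s_{1}\right)=\epsilon_{i}\left(|\dot{\lambda}_{i}|+k_{i}+\frac{t-t_{0}}{2}\right),\qquad(i\in\II^{+}).
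\end{equation*}
The second equality is \eqref{EquationExponents}.

So \eqref{Hypothesis} holds for $\Pi^{+}$, with the same exponents $a_{i}$, and we may apply \eqref{EquationMaster} to it. The projection of $\phi^{+}$ is $\phi^{+}$ itself. The number $\varkappa^{+}$ and the product $\mathsf{G}^{+}$ are the same as for $\Pi$, while $\varkappa^{-}$ and $\mathsf{G}^{-}$ become $1$. The integers $k_{i}$ of $\Pi^{+}$ are all zero, so the factor $|V|/{\rm D}_{c}$ is the product of the $\lambda^{+}_{i}-\lambda^{+}_{j}$ over $\PP^{+}\times\QQ^{-}$, which is ${\rm D}^{+}$. Since $s_{1}+\frac{1}{2}(t-t_{0})=s_{0}$, we obtain
\begin{equation*}
\varkappa^{+}=\frac{{\rm D}^{+}}{\mathsf{G}^{+}}\prod_{i\in\II^{+}}\Gamma\left(s_{0}+\tfrac{1}{2}+|\dot{\lambda}_{i}|+k_{i}\right).
\end{equation*}
In the same way, the dual pair $(\U(|\PP^{-}|,|\QQ^{+}|),\U(t))$ gives
\begin{equation*}
\varkappa^{-}=\frac{{\rm D}^{-}}{\mathsf{G}^{-}}\prod_{i\in\II^{-}}\Gamma\left(s_{0}+\tfrac{1}{2}+|\dot{\lambda}_{i}|+k_{i}\right).
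\end{equation*}
Both numbers are positive. Substituting them into \eqref{EquationMaster} proves the theorem.
\end{proof}

\begin{coro}
Let $r+t=n$, and let $\Pi$ be any discrete series representation of $\U(p,q)$ which occurs in the theta correspondence with $\U(r,t)$. Then $\|\mathscr{P}_{\Pi}\phi\|^{2}$ is the positive rational number given in the introduction, and \eqref{IntroTheta} lies in $\pi^{pq}\,\mathbb{Q}_{>0}$. This solves Problem \ref{Problem} (2).
\end{coro}

\begin{proof}
We take $(r,t)=(r_{0},t_{0})$ and $s_{0}=0$ in Theorem \ref{TheoremWeil}, and use Theorem \ref{TheoremFacts} (3).
\end{proof}

\begin{rema}
For $\U(1,1)$ and $\dot{\lambda}_{1}>\dot{\lambda}_{2}>0$, with $(r,t)=(1,1)$, we get $\|\mathscr{P}_{\Pi}\phi\|^{2}=(\dot{\lambda}_{1}-\dot{\lambda}_{2})/(\dot{\lambda}_{1}+\frac{1}{2})$. For the non-holomorphic discrete series of $\U(2,1)$ with $\dot{\lambda}=(\frac{3}{2},-\frac{1}{2},\frac{1}{2})$, we have $(r,t)=(1,2)$ and $\|\mathscr{P}_{\Pi}\phi\|^{2}=\frac{1}{3}$. In equal rank, the formula is unchanged when $\Pi$ is replaced by its theta lift, since this only exchanges the two blocks of negative entries of $\dot{\lambda}$.
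\end{rema}

\appendix

\section{A lemma on the lowest $\K$-types of unitary groups}\label{Appendix}

Let $\Lambda\in(\frac{1}{2}\mathbb{Z})^{n}$. For $c\in\frac{1}{2}\mathbb{Z}$, we put $\vartheta(c)=\sum_{\Lambda_{i}=c}\vartheta_{i}$. We assume that $|\vartheta(c)|\leq1$, and that $\vartheta(c)=0$ for $c\notin\mathscr{C}$. Let $\delta:\frac{1}{2}\mathbb{Z}\to\{0,\pm1\}$ be a function which vanishes unless $c\in\mathscr{C}$ and $\vartheta(c)=0$. Let $\tau\in\mathbb{Z}^{n}$ be given by \eqref{EquationLKT}, and let $\sigma$ be the decreasing rearrangement of $y(\tau)$. This covers all the lowest $\K$-types of Theorem \ref{TheoremVogan}. For a discrete series representation, $\Lambda=\lambda$ and $\delta=0$.

As in Notation \ref{NotationWeil}, let $\epsilon_{i}=1$ if $\dot{\Lambda}_{i}\geq0$ and $\epsilon_{i}=-1$ otherwise. Let $\eta_{i}=\epsilon_{i}\vartheta_{i}$, and let $r_{0}$ and $t_{0}$ be the numbers of indices with $\eta_{i}=1$ and $\eta_{i}=-1$.

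\begin{lemme}\label{LemmaKTypes}
We have $\dot{\sigma}_{k}+\rho_{k}\geq0$ for $k\leq r_{0}$, and $\dot{\sigma}_{k}+\rho_{k}\leq0$ for $k>r_{0}$. Moreover,
\begin{equation*}
|\sigma+\rho|_{e}=|\Lambda|_{e}+pq .
\end{equation*}
\end{lemme}

\begin{proof}
Write $y=y(\tau)$, so that $\dot{y}_{i}=\vartheta_{i}\dot{\tau}_{i}$, and put
\begin{equation*}
\alpha_{i}=\eta_{i}\left(\dot{y}_{i}-\frac{r_{0}-t_{0}}{2}\right)=\epsilon_{i}\dot{\tau}_{i}-\frac{1}{2}\sum_{j}\eta_{i}\eta_{j} .
\end{equation*}
Write $j\prec i$ if $\epsilon_{j}=\epsilon_{i}$ and $|\dot{\Lambda}_{j}|<|\dot{\Lambda}_{i}|$. The number $\epsilon_{i}\,\sgn(\Lambda_{i}-\Lambda_{j})+\epsilon_{i}\epsilon_{j}$ is $2$ if $j\prec i$, $1$ if $\Lambda_{j}=\Lambda_{i}$, and $0$ otherwise. So \eqref{EquationLKT} gives
\begin{equation}\label{EquationAlpha}
\alpha_{i}=|\dot{\Lambda}_{i}|-\vartheta_{i}\sum_{j\prec i}\vartheta_{j}-\frac{1}{2}\vartheta_{i}\big(\vartheta(\Lambda_{i})-\epsilon_{i}\delta(\Lambda_{i})\big).
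\end{equation}

We first bound $\alpha_{i}$ from below. In \eqref{EquationAlpha}, each value $c\in\mathscr{C}$ taken by the $\Lambda_{j}$ with $j\prec i$ subtracts at most $1$. The value $\Lambda_{i}$ subtracts at most $\frac{1}{2}$ if it lies in $\mathscr{C}$. Values outside $\mathscr{C}$ subtract nothing. There are two cases.

If $\frac{e}{2}\notin\mathscr{C}$, then $\mathscr{C}-\frac{e}{2}=\mathbb{Z}+\frac{1}{2}$. The total amount subtracted is at most $|\dot{\Lambda}_{i}|$, so $\alpha_{i}\geq0$.

If $c_{0}=\frac{e}{2}\in\mathscr{C}$, then $\mathscr{C}-\frac{e}{2}=\mathbb{Z}$, and $\alpha_{i}\in\mathbb{Z}+\frac{1}{2}$ because $\tau$ is integral. The total amount subtracted is at most $|\dot{\Lambda}_{i}|+\frac{1}{2}\epsilon_{i}$. So $\alpha_{i}\geq\frac{1}{2}$, except that $\alpha_{i}=-\frac{1}{2}$ is possible when $\epsilon_{i}=1$ and every value subtracts its maximum. For the value $c_{0}$, this forces $\vartheta(c_{0})-\delta(c_{0})=\vartheta_{i}=\eta_{i}$. So $\alpha_{i}=-\frac{1}{2}$ occurs for at most one of the two signs of $\eta_{i}$.

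In both cases, $\alpha_{i}\geq-\frac{1}{2}$ for all $i$, and $y_{i}-y_{j}=\alpha_{i}+\alpha_{j}\geq0$ whenever $\eta_{i}=1$ and $\eta_{j}=-1$. Hence we can write $\sigma_{k}=y_{i_{k}}$, with $\eta_{i_{k}}=1$ exactly for $k\leq r_{0}$. We get
\begin{equation*}
\dot{\sigma}_{k}+\rho_{k}=\begin{cases}\alpha_{i_{k}}+r_{0}-k+\frac{1}{2}\geq0&\text{if }k\leq r_{0},\\[2pt] -\left(\alpha_{i_{k}}+k-r_{0}-\frac{1}{2}\right)\leq0&\text{if }k>r_{0}.\end{cases}
\end{equation*}
This proves the first assertion, and shows that $|\sigma+\rho|_{e}=\sum_{i}\alpha_{i}+\frac{1}{2}(r_{0}^{2}+t_{0}^{2})$.

It remains to sum \eqref{EquationAlpha} over $i$. The terms in $\delta$ cancel, because $\vartheta(c)=0$ when $\delta(c)\neq0$. With $m_{\pm}=\sum_{\epsilon_{i}=\pm1}\vartheta_{i}$, we obtain
\begin{equation*}
\sum_{i}\alpha_{i}=|\Lambda|_{e}-\frac{1}{2}\left(m_{+}^{2}+m_{-}^{2}\right).
\end{equation*}
Since $m_{+}+m_{-}=p-q$, $m_{+}-m_{-}=r_{0}-t_{0}$ and $r_{0}+t_{0}=n$,
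\begin{equation*}
|\sigma+\rho|_{e}-|\Lambda|_{e}=\frac{n^{2}+(r_{0}-t_{0})^{2}}{4}-\frac{(p-q)^{2}+(r_{0}-t_{0})^{2}}{4}=pq .\qedhere
\end{equation*}
\end{proof}

\end{document}
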